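\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Non-vanishing Peierls-Nabarro barrier and stability thresholds of localized modes in Bose-Einstein condensates with two- and three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pinning of localized modes of a Bose-Einstein condensate in an optical lattice, described by the discrete nonlinear Schr\"odinger equation with a repulsive two-body interaction $\lambda_1$ and a three-body interaction $\lambda_2$ of either sign. We prove that the Peierls-Nabarro barrier of the ground state is strictly positive for all $\lambda_1$ and $\lambda_2$, on every finite lattice and on the infinite chain. It does not vanish even where site-centered and bond-centered modes exchange stability. The ground states are finite in number up to symmetries, and each stays pinned for all time under small perturbations. Metastable modes are pinned as well, except possibly at finitely many explicit energies on each line $\lambda_2=-k\lambda_1$, $k=1,2,\ldots$. The proof continues a hypothetical barrier-free family to infinite complex frequency, where its norm and energy can be computed exactly. For strong interactions we also obtain the barrier of modes of any width in closed form, with an error bounded independently of the interactions and of the lattice size. The two-site mode is most stable at $\lambda_2\simeq-(\sqrt5-1)\lambda_1$.
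\end{abstract}

\maketitle

\section{Introduction}

A nonlinear lattice can hold energy or particles on a few sites without any disorder. Such localized modes occur in many physical systems \cite{Flach}, including Bose-Einstein condensates (BECs) in optical lattices \cite{Trombettoni,Eiermann}. Their mobility is measured by the Peierls-Nabarro (PN) barrier, the least energy needed to move a mode at fixed norm \cite{Kivshar,Johansson}. For the discrete nonlinear Schr\"odinger equation (DNLS) on three sites, Hennig \emph{et al.} \cite{Hennig} identified the destabilization threshold of a discrete breather (DB) with a saddle of the PN energy landscape.

Three-body interactions have been observed in optical lattices \cite{Will}, and they add a quintic term to the DNLS. In 2015, Bai \emph{et al.} \cite{Bai} examined this model on three and four sites. Besides the DB they found two modes that occupy a pair of sites, the discrete kink (DK) and the multi-breather (MUB). They gave truncated series for the three thresholds, fitted a critical three-body interaction at which the DK is most stable, and simulated a longer chain. The model has many other localized states \cite{Carretero}, whose stability near the anticontinuum limit was analyzed recently by Alfimov \emph{et al.} \cite{Alfimov}.

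These works leave open whether the barrier is always there. Mej\'ia-Cort\'es \emph{et al.} \cite{Mejia} found numerically that the site-centered and bond-centered modes of the cubic-quintic chain repeatedly reach equal energy. The residual barrier is then set by an asymmetric state, which is stable at some of these exchanges and unstable at others. In a related two-parameter model with intersite nonlinearity, numerical results indicate that the barrier vanishes where the two kinds of exchange meet \cite{Johansson}. Such parameter values are called transparent points, and similar points have been studied for saturable nonlinearity \cite{Melvin,AKLP}. The cubic-quintic model also has two parameters, so counting them does not exclude transparency.

The rigorous results known to us do not decide the question. For pure powers, Weinstein \cite{Weinstein} proved stability of the \emph{set} of ground states, which is compatible with sliding inside that set. Jenkinson and Weinstein \cite{Jenkinson} bounded the barrier from above near the continuum limit. Ushiki's theorem on entire maps of the plane \cite{Ushiki} forbids a sliding family of fixed \emph{frequency}. The conserved quantity, however, is the norm, and at the transparent point described in Ref.~\cite{Johansson} the frequency varies along the family.

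In this paper, we prove that the cubic-quintic DNLS has no transparent point. Stationary states of fixed norm are isolated unless the ratio $-\lambda_2/\lambda_1$ is a positive integer and the energy belongs to an explicit finite list (Theorem~\ref{t1}). Ground states always lie below that list, so their barrier is positive (Theorem~\ref{t2}). Both results hold without any small parameter, on finite lattices of any dimension and on the infinite chain. We then determine the thresholds of the DB, DK, MUB and all wider modes for strong interactions, with explicit error bounds (Theorem~\ref{t3}), and derive their critical three-body interactions.

\section{Localized states and Peierls-Nabarro barrier}

\subsection{The model}\label{model}

The lattice is either a finite connected bipartite graph with $M\ge2$ sites, such as an open chain, an even ring or a box, or the infinite chain $\mathbb Z$, for which $M=\infty$. Each site has at most $d$ neighbors. In the units of Ref.~\cite{Bai} the DNLS reads
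\begin{equation}\label{dnls}
i\dot\psi_n=\lambda_1|\psi_n|^2\psi_n+\lambda_2|\psi_n|^4\psi_n-(K\psi)_n,\qquad (K\psi)_n=\frac12\sum_{m\sim n}\psi_m .
\end{equation}
We assume $\lambda_1>0$, allow any real $\lambda_2$, and write
\[
r=-\lambda_2/\lambda_1 .
\]
Put $\psi_n=\pm u_n^*$, with opposite signs on the two sublattices. The conserved quantities are the norm $N=\|u\|^2=\sum_n|u_n|^2$, which we set equal to one, and the energy
\begin{equation}\label{energy}
E(u)=\sum_nW(|u_n|^2)-\sum_{\langle nm\rangle}\mathrm{Re}(u_n^*u_m),\qquad W(\rho)=-\frac{\lambda_1}2\rho^2-\frac{\lambda_2}3\rho^3 .
\end{equation}
As in Refs.~\cite{Hennig,Bai}, $E$ is minus the Hamiltonian. Solutions are global in $\ell^2$ because $N$ is conserved. We shall use repeatedly the identity
\begin{equation}\label{add}
W(a)+W(b)=W(a+b)+\lambda_1ab\,[1-r(a+b)].
\end{equation}

Since $E(u)\ge E(|u|)$, the lower PN landscape is the restriction of $E$ to
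\[
\mathcal A=\{A\in\ell^2:\ A_n\ge0,\ \|A\|=1\}.
\]
A \emph{mode} is a local minimum of $E$ on $\mathcal A$, not assumed to be strict. A \emph{ground state} is a global minimum. A mode is also a local minimum on the whole unit sphere. It therefore gives a stationary solution $e^{i\omega t}A$, and $u=A$ satisfies
\begin{equation}\label{stat}
\omega u_n=(Ku)_n+f(u_n),\qquad f(x)=\lambda_1x^3+\lambda_2x^5 .
\end{equation}
Every mode is strictly positive, because by Eq.~(\ref{stat}) a zero would spread to the neighboring sites. On $\mathbb Z$ every mode has $\omega>1$. Otherwise Eq.~(\ref{stat}) would make its tail concave, which is impossible for a positive sequence tending to zero.

For two modes $A$ and $B$ we define
\begin{equation}
E_{\rm thr}(A,B)=\inf_\gamma\max_sE(\gamma(s)),\qquad \Delta E(A,B)=E_{\rm thr}(A,B)-E(A),
\end{equation}
where $\gamma$ runs over all continuous paths in $\mathcal A$ from $A$ to $B$. The PN barrier of $A$ is $\Delta E(A)=\inf_{B\ne A}\Delta E(A,B)$, or $+\infty$ if there is no other mode. This definition accounts for all intermediate states, symmetric or not. Along a solution, $|u(t)|$ is a path in $\mathcal A$ on which $E\le E(u(0))$. Hence a solution with energy below $E_{\rm thr}(A,B)$ can never pass from the well of $A$ to that of $B$. Above this level the two wells are connected.

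\subsection{Isolation of localized states}\label{iso}

Let $e_k$ be the largest number of bonds among $k$ sites, so that $e_k=k-1$ on a chain. We call a stationary state \emph{exceptional} if there are integers $k\ge1$ and $j$ with
\begin{equation}\label{exc}
\lambda_2=-k\lambda_1,\qquad E=-\frac{\lambda_1}{6k}-\frac jk,\qquad |j|\le e_k,\qquad 2k\le M .
\end{equation}

\begin{theorem}\label{t1}
Let $u$ be a real solution of Eq.~(\ref{stat}) with unit norm, and on $\mathbb Z$ suppose that $|\omega|>1$. Unless it is exceptional, $u$ is isolated in $\ell^2$ among all real stationary states of unit norm, whatever their frequency.
\end{theorem}

The exception cannot be removed in general. On the four-site ring with $\lambda_2=-2\lambda_1$, every vector $(a,b,-a,-b)$ with $a^2+b^2=1/2$ solves Eq.~(\ref{stat}). This continuous family has $k=2$ and $j=0$.

The proof has three steps. Throughout it, $u$ and $\omega$ are complex, and $N$ and $E$ denote the holomorphic functions
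\[
N=\sum_nu_n^2,\qquad E=\sum_nW(u_n^2)-\sum_{\langle nm\rangle}u_nu_m .
\]
Let $\Omega=\mathbb C$ for a finite lattice and $\Omega=\mathbb C\setminus[-1,1]$ for $\mathbb Z$. Let $Z\subset\ell^2\times\Omega$ be the set of solutions of Eq.~(\ref{stat}) with $N=1$.

Suppose that the given state is not isolated, and let $E_*$ be its energy. The frequency $\omega=\sum_nu_n[(Ku)_n+f(u_n)]$ is continuous in $u$, so the set
\[
Y=\{\text{non-isolated points of }Z\text{ with }E=E_*\}
\]
is not empty. It is closed in $\ell^2\times\Omega$.

\emph{Step 1: through every point of $Y$ passes a nonconstant holomorphic disc contained in $Y$.} The equations defining $Z$ are holomorphic and have a Fredholm derivative. Indeed, on $\mathbb Z$ the operator $\omega-K$ is invertible, and multiplication by $f'(u_n)$ is compact. By Lyapunov-Schmidt reduction, $Z$ is locally a holomorphic graph over an analytic subset of a finite-dimensional space. Every non-isolated point of a complex analytic set is the center of a nonconstant holomorphic disc in that set \cite{Chirka}. No point of this disc is isolated. Equation~(\ref{stat}) gives $dE=-\omega\,dN=0$ along it, so it lies in $Y$.

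\emph{Step 2: $\omega$ is unbounded on $Y$.} Suppose that $|\omega|\le R$ on $Y$. At a site where $|u_n|$ is largest we have $|f(u_n)|\le(R+d/2)|u_n|$. Therefore
\begin{equation}\label{sup}
\sup_n|u_n|\le C_0(R).
\end{equation}
On a finite lattice $Y$ is then compact. Maximize $|\omega|$ over $Y$, then $|u_1|$ over the set of maximizers, and continue up to $|u_M|$. On the disc through a final maximizer, the maximum modulus principle shows in turn that $\omega,u_1,\ldots,u_M$ are constant. This contradicts Step 1. On $\mathbb Z$ compactness is lost, and the proof of this step is given in Sec.~\ref{infinite}.

\emph{Step 3: expansion at infinite frequency.} We use the anti-integrable limit \cite{Aubry,MacKay}, here with complex amplitudes. First let $\lambda_2\ne0$, and put $\omega=\lambda_2z^{-2}$ and $u=z^{-1/2}v$. Equation~(\ref{stat}) becomes
\begin{equation}\label{scaled}
v_n+\frac zrv_n^3-v_n^5=\frac{z^2}{\lambda_2}(Kv)_n .
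\end{equation}
For small $z$, the argument leading to Eq.~(\ref{sup}) gives $\sup_n|v_n|\le2$. So each $v_n$ lies within $O(z)$ of a root $\zeta_n\in\{0,\pm1,\pm i\}$ of $v-v^5$, with a constant independent of $n$ and of the solution. Only finitely many $\zeta_n$ are nonzero.

Consider the map
\[
v_n\mapsto v_n-\frac1{1-5\zeta_n^4}\Big[v_n+\frac zrv_n^3-v_n^5-\frac{z^2}{\lambda_2}(Kv)_n\Big].
\]
There are $\eta_0,z_0>0$, independent of $\zeta$, such that for $|z|<z_0$ it preserves the set $\{v\in\ell^2:\sup_n|v_n-\zeta_n|\le\eta_0\}$ and contracts $\ell^2$ distances by a factor $1/2$. This follows because its diagonal derivative is $O(\eta_0+|z|)$ and $K$ is bounded. Its unique fixed point $v^\zeta(z)$ is holomorphic for $|z|<z_0$. After reducing $z_0$, every $\ell^2$ solution of Eq.~(\ref{scaled}) is one of these fixed points. Also $v^0=0$.

By Step 2, $Y$ contains a point with $|z|<z_0$. Near this point, the disc of Step 1 lies on a single branch $v^\zeta$ with $\zeta\ne0$. The variable $z$ is not constant on the disc, since the disc would otherwise be constant. Along the branch, $N$ and $E$ are meromorphic in $z$. By the identity theorem,
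\begin{equation}\label{linear}
\Phi:=E+\omega N=\lambda_2z^{-2}+E_*\qquad(0<|z|<z_0).
\end{equation}

We now compute $\Phi$ directly. It equals
\[
\Phi=\lambda_2z^{-3}\sum_nQ(v_n)-z^{-1}\sum_{\langle nm\rangle}v_nv_m,\qquad Q(v)=v^2+\frac z{2r}v^4-\frac{v^6}3 .
\]
Let $x_n(z)$ be the zero of $Q'$ near $\zeta_n$. Then $x$ is the fixed point of the same contraction with the hopping term removed, so $\|v^\zeta-x\|=O(z^2)$. Replacing $v^\zeta$ by $x$ changes the first sum by $O(z^4)$, because $Q'(x_n)=0$, and the second by $O(z^2)$. Thus $\Phi$ changes only by $O(z)$.

Suppose $k_+$ sites have $\zeta_n=\pm1$ and $k_-$ sites have $\zeta_n=\pm i$. On these sites $x_n^2/z$ equals, respectively, the root $\rho_+$ or $\rho_-$ of $\lambda_1\rho+\lambda_2\rho^2=\omega$. These roots satisfy
\[
\rho_++\rho_-=\frac1r,\qquad \rho_+\rho_-=-z^{-2},\qquad \rho_\pm=\pm z^{-1}+O(1).
\]
A bond between two such sites has $x_nx_m/z$ equal to $\pm\rho_+$, $\pm\rho_-$ or $\pm i/z$. With $w(\rho)=\omega\rho+W(\rho)$ we obtain
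\begin{equation}\label{expand}
\Phi=k_+w(\rho_+)+k_-w(\rho_-)-j_+\rho_+-j_-\rho_--\frac{ij_0}z+O(z).
\end{equation}
Here the integers $j_+$, $j_-$, $j_0$ count the three kinds of bond with their signs.

Compare Eqs.~(\ref{linear}) and (\ref{expand}). Since $w(\rho_\pm)=\pm\frac23\lambda_2z^{-3}+O(z^{-2})$, the order $z^{-3}$ gives $k_+=k_-=k\ge1$. By Eq.~(\ref{add}) we have exactly
\[
w(\rho_+)+w(\rho_-)=\omega/r+W(1/r).
\]
The order $z^{-2}$ therefore gives $r=k$. The order $z^{-1}$ gives $j_+-j_-+ij_0=0$, so $j_0=0$ and $j_+=j_-=j$. The constant term gives
\[
E_*=kW(1/k)-\frac jk=-\frac{\lambda_1}{6k}-\frac jk .
\]
Finally $|j|\le e_k$ and $2k\le M$, so Eq.~(\ref{exc}) holds.

If $\lambda_2=0$, put $\omega=\lambda_1/z$ and $u=z^{-1/2}v$, so that $v-v^3=zKv/\lambda_1$. The same argument, with $\zeta_n\in\{0,\pm1\}$, gives $N=1$ along an entire branch with $\zeta\neq0$. But on that branch $N=z^{-1}\sum_n\zeta_n^2+O(1)$ has a pole. This contradiction completes the proof. $\square$

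\subsection{Positivity of the Peierls-Nabarro barrier}

\begin{theorem}\label{t2}
Let $\lambda_1>0$ and $\lambda_2\in\mathbb R$ be arbitrary.

(a) Ground states exist, and none is exceptional. They are finite in number, up to translations on $\mathbb Z$.

(b) Every non-exceptional mode $A$, and in particular every ground state, has $\Delta E(A)>0$. For all sufficiently small $\epsilon>0$,
\begin{equation}\label{well}
\delta(\epsilon):=\inf\{E(B)-E(A):\ B\in\mathcal A,\ \|B-A\|=\epsilon\}>0 .
\end{equation}
A solution of unit norm with $\|\,|u(0)|-A\|<\epsilon$ and $E(u(0))<E(A)+\delta(\epsilon)$ satisfies $\|\,|u(t)|-A\|<\epsilon$ for all $t\in\mathbb R$. Moreover, the circle $\{e^{i\theta}A\}$ is Lyapunov stable in $\ell^2$, with no translations allowed.
\end{theorem}

We need two compactness properties. They are immediate on a finite lattice and are proved for $\mathbb Z$ in Sec.~\ref{compact}.
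\begin{itemize}
\item[(C1)] Every minimizing sequence in $\mathcal A$ has a convergent subsequence, after translations in the case of $\mathbb Z$.
\item[(C2)] If $A$ is a mode and $\epsilon$ is small, every sequence $B^j\in\mathcal A$ with $\|B^j-A\|=\epsilon$ and $E(B^j)\to E(A)$ has a convergent subsequence.
\end{itemize}

\emph{Proof of (a).} Existence follows from (C1). Suppose that $\lambda_2=-k\lambda_1$ and $2k\le M$. Distribute the norm equally over $k$ sites that share $e_k$ bonds. This state has energy
\[
-\frac{\lambda_1}{6k}-\frac{e_k}k,
\]
which is the lowest value allowed by Eq.~(\ref{exc}). It has an empty site, so it is not a mode. The ground-state energy is therefore strictly smaller than every exceptional energy. By Theorem~\ref{t1} each ground state is isolated, and (C1) then gives finiteness.

\emph{Proof of (b).} By Theorem~\ref{t1} we can take $\epsilon$ so small that the ball of radius $3\epsilon$ about $A$ in $\mathcal A$ contains no other mode, and $E\ge E(A)$ on this ball. If $\delta(\epsilon)=0$, then (C2) yields a point $B$ with $\|B-A\|=\epsilon$ and $E(B)=E(A)$. This point is another mode, which is a contradiction. So Eq.~(\ref{well}) holds. Every path from $A$ to another mode crosses the sphere of radius $\epsilon$, whence $\Delta E(A)\ge\delta(\epsilon)$. The same observation confines the path $|u(t)|$.

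For Lyapunov stability, let $u^j(0)\to A$ and put $\hat u^j=u^j/\|u^j\|$. The conservation laws give $E(\hat u^j(t))\to E(A)$ uniformly in $t$. By Eq.~(\ref{well}), $|\hat u^j(t)|\to A$ uniformly in $t$. Hence, for any times $t_j$, the phases $\theta_n$ of $\hat u^j(t_j)$ obey
\[
E(\hat u^j)-E(|\hat u^j|)=\sum_{\langle nm\rangle}|\hat u^j_n||\hat u^j_m|\,[1-\cos(\theta_n-\theta_m)]\to0 .
\]
Since $A$ is strictly positive, the phase difference across each bond tends to zero modulo $2\pi$. After a global phase rotation, $\hat u^j(t_j)\to A$ at every site. The norms agree, so the convergence holds in $\ell^2$. $\square$

\section{Stability of localized states}

We next calculate the height of the barrier for strong interactions. In this section the lattice is finite but of arbitrary size. Write $\rho_n=A_n^2$, $I_p=\sum_n\rho_n^p$ and $U=W/\lambda_1$, and let
\[
V=\sum_nU(\rho_n)=-\frac12I_2+\frac r3I_3 .
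\]
From $0\le A_nA_m\le(\rho_n+\rho_m)/2$ we get
\begin{equation}\label{sandwich}
\lambda_1V-\frac d2\le E\le\lambda_1V\qquad\text{on }\mathcal A .
\end{equation}
For a set $S$ of $L$ sites, let $\rho^S$ be the uniform distribution on $S$. It has $V=V_L:=-1/(2L)+r/(3L^2)$. The DB corresponds to $L=1$, and the DK and MUB to $L=2$. Define
\begin{align}
\beta_1&=\frac{1-r}4\quad(r<1),&\beta_2&=\frac{(r-1)(2-r)^2}{4r^2}\quad(1<r<2).\label{b12}
\end{align}
For $L\ge3$ define
\begin{equation}\label{bL}
\beta_L=\begin{cases}
\beta_L^-:=\dfrac{(L-1)(2r-L)^3}{6L^2(L-2)^2r^2},&L/2<r\le r_L,\\[3mm]
\beta_L^+:=\dfrac{(L-r)^2[(4L-2)r-L(L+1)]}{6L^2(L-1)^2r^2},&r_L\le r<L .
\end{cases}
\end{equation}
Here $r_L$ is the solution of $\beta_L^-=\beta_L^+$ in $[(L+1)/2,L-1]$, which is shown below to exist and be unique.

\begin{theorem}\label{t3}
Let $M>L$, let $r$ lie in the range given above, and suppose that $\lambda_1\beta_L>d/2$. For every set $S$ of $L$ sites there is a mode $A^S$ whose $L$ most populated sites are those of $S$. For any two different sets $S$ and $S'$ of $L$ sites,
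\begin{equation}\label{bounds}
-\frac d2\le E_{\rm thr}(A^S,A^{S'})-\lambda_1(V_L+\beta_L)\le0,\qquad
\big|\Delta E(A^S,A^{S'})-\lambda_1\beta_L\big|\le\frac d2 .
\end{equation}
\end{theorem}

On a chain of any length the error is thus at most one. Let $\mathcal C_S$ be the connected component of $\{V<V_L+\beta_L\}$ in $\mathcal A$ that contains $\rho^S$. The theorem follows from two facts about $V$.
\begin{itemize}
\item[(i)] On $\mathcal C_S$ we have $V\ge V_L$, and every site in $S$ is more populated than every site outside $S$.
\item[(ii)] The states $\rho^S$ and $\rho^{S'}$ are joined by a path on which $V\le V_L+\beta_L$.
\end{itemize}

Indeed, on the boundary of $\mathcal C_S$, Eq.~(\ref{sandwich}) gives
\[
E\ge\lambda_1(V_L+\beta_L)-d/2>\lambda_1V_L\ge E(\rho^S).
\]
So the minimum of $E$ on the closure of $\mathcal C_S$ is attained inside it, at a mode $A^S$ with $\lambda_1V_L-d/2\le E(A^S)\le\lambda_1V_L$. By (i), every path from $A^S$ to $A^{S'}$ crosses this boundary. This gives the lower bound on $E_{\rm thr}$. The upper bound follows from (ii) and the path connectedness of $\mathcal C_S$ and $\mathcal C_{S'}$. Subtracting $E(A^S)$ gives the bound on $\Delta E$.

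The same argument shows that a solution starting in $\mathcal C_S$ with $E<\lambda_1(V_L+\beta_L)-d/2$ keeps $S$ as its most populated sites for all time. It remains to prove (i) and (ii). For (ii) it suffices to exchange one site at a time.

\subsection{The stability of DB}

Let $S=\{n\}$ and $r<1$. By Eq.~(\ref{add}), merging the populations of two sites never increases $V$. Merging all sites other than $n$ gives
\[
V\ge U(\rho_n)+U(1-\rho_n)=V_1+(1-r)\rho_n(1-\rho_n).
\]
Hence $\rho_n>1/2$ on $\mathcal C_S$, which proves (i). Equality holds when only two sites are occupied, which proves (ii).

The barrier is therefore $(\lambda_1+\lambda_2)/4$, and the threshold is $-\lambda_1/4-\lambda_2/12$, each to within $d/2$. These are the leading terms of the trimer series in Ref.~\cite{Bai}. They now hold on every finite lattice, without assuming that $\lambda_2/\lambda_1$ is small.

\subsection{The stability of DK, MUB and wider modes}

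Let $L\ge2$ and $L/2<r<L$. We use $I_2$ as a reaction coordinate. For $p\ge1$, let $\Gamma_p$ be the segment on which $p$ sites carry $(1-x)/p$ each and one more site carries $x\in[0,1/(p+1)]$. Along it, $I_2$ decreases strictly from $1/p$ to $1/(p+1)$.

At fixed $I_2$, the minimum of $I_3$, and hence of $V$, is attained on one of these segments. This is a known extremal property \cite{Harremoes,Cirtoaje}, and its proof is short. Suppose a minimizer has three entries $a>b\ge c>0$. They are the roots of a cubic $t^3-\sigma_1t^2+\sigma_2t-\sigma_3$. Lowering $\sigma_3$ slightly leaves three positive roots with the same sum and the same sum of squares, but a smaller sum of cubes. So a minimizer has at most one nonzero entry below its largest one, as claimed.

Let $g_p(x)$ be the value of $V$ on $\Gamma_p$. Then $g_1=V_1+(1-r)x(1-x)$, and for $p\ge2$
\begin{equation}\label{gp}
g_p'(x)=\frac{r(p^2-1)}{p^2}\Big(x-\frac1{p+1}\Big)(x-x_p),\qquad x_p=\frac{p-r}{r(p-1)} .
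\end{equation}
Starting from $\rho^S$, the mode can widen along $\Gamma_L$ or narrow along $\Gamma_{L-1}$. Since $L/2<r<L$, in each direction $V$ rises monotonically to its maximum on the segment. Denote these maxima by $V_L+h^+$ and $V_L+h^-$, and the values of $I_2$ there by $q^+$ and $q^-$. Then
\[
\frac1{L+1}\le q^+<\frac1L<q^-\le\frac1{L-1}.
\]
By the extremal property,
\begin{equation}\label{shell}
V\ge V_L\ \text{ if }q^+\le I_2\le q^-,\qquad V\ge V_L+h^\pm\ \text{ if }I_2=q^\pm .
\end{equation}
Integration of Eq.~(\ref{gp}) gives $h^+=\beta_L^+$ for $r\ge(L+1)/2$, and $h^-=\beta_L^-$ for $r\le L-1$.

Suppose first that $L\ge3$. The difference $V-V_L$ is affine in $r$, with slope $(I_3-L^{-2})/3$. Away from $\rho^S$ this slope is negative on $\Gamma_L$ and positive on $\Gamma_{L-1}$. So $h^+$ decreases strictly with $r$, and $h^-$ increases strictly. Furthermore,
\[
\frac{h^-}{h^+}\bigg|_{r=(L+1)/2}=\frac4{(L+1)(L-2)^2}\le1,\qquad
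\frac{h^+}{h^-}\bigg|_{r=L-1}=\frac{3L-1}{(L-1)^3}\le1 .
\]
The two heights therefore cross exactly once, at $r_L$, and $\beta_L=\min(h^+,h^-)$. To obtain (ii), follow the segment with the lower maximum to its end, and return along a copy of it in which a different site is filled or emptied.

For $L=2$ we have $\beta_2=g_2(x_2)-V_2$ and $h^-=(r-1)/4\ge\beta_2$. If $r\ge3/2$, then $h^+=\beta_2$, and the same path proves (ii). If $r<3/2$, then $x_2>1/3$, and Eq.~(\ref{gp}) gives $h^+>\beta_2$. In this case put $a=2/r-1$ and $b=1-1/r$, and use the polygonal path
\begin{equation}\label{path}
(\tfrac12,\tfrac12,0)\to(a,2b,0)\to(a,b,b)\to(a,0,2b)\to(\tfrac12,0,\tfrac12).
\end{equation}
Since $r>1$ and $2rb<1$, Eq.~(\ref{add}) shows that $V$ rises on the first two legs and falls on the last two. Its maximum is $V(a,b,b)=V_2+\beta_2$. This proves (ii), and we have $h^\pm\ge\beta_L$ in all cases.

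To prove (i), let $\Sigma$ be the set of states with $q^+\le I_2\le q^-$ whose $L$th and $(L+1)$th largest populations are equal. By Eq.~(\ref{shell}) and connectedness, it suffices to show that $V\ge V_L+\beta_L$ on $\Sigma$. Take a minimizer of $V$ on this compact set. If $I_2=q^\pm$, Eq.~(\ref{shell}) applies. So assume $q^+<I_2<q^-$, and let $t$ be the common population.

We have $t>0$, since otherwise $I_2\ge1/(L-1)$. Also $t$ is not the largest population, since otherwise $I_2\le t\le1/(L+1)$. We may vary the sites of population $t$ together, and the other occupied sites freely, without leaving $\Sigma$. Hence $U'$ has the same value on all occupied sites. As $U'$ is quadratic, the state consists of $p$ sites of population $a>t$ and $m$ sites of population $t$, where
\[
a+t=1/r,\qquad 1\le p\le L-1,\qquad p+m\ge L+1 .
\]
Moreover $U''(a)=-U''(t)=r(a-t)>0$.

Suppose $m\ge3$. If $p\le L-2$, raise one of the $m$ sites slightly and lower the others equally. If $p=L-1$, lower one and raise the others equally. Either change stays in $\Sigma$ and reduces $V$, because $U''(t)<0$. So $m=2$ and $p=L-1$.

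Now raise both of these sites by $s$ and lower each of the $p$ others by $2s/p$. The second derivative of $V$ is $r(a-t)(4/p-2)$, so minimality requires $p\le2$. If $p=1$, then $L=2$ and the state is the midpoint of the path (\ref{path}), where $V=V_2+\beta_2$. If $p=2$, then $L=3$ and $r=2$, and Eq.~(\ref{add}) gives $V=V_2=V_3+h^-$. In both cases $V\ge V_L+\beta_L$. This proves (i) and Theorem~\ref{t3}. $\square$

\subsection{The critical three-body interaction}

For the DK and MUB,
\[
\frac{d\ln\beta_2}{dr}=\frac{4-2r-r^2}{r(r-1)(2-r)} .
\]
So $\beta_2$ has a single nondegenerate maximum, at $r_2=\sqrt5-1$, with value $(5\sqrt5-11)/8$. For $L\ge3$ the maximum of $\beta_L$ is a corner at $r_L$, with nonzero slopes on both sides. There widening and narrowing cost the same energy.

By Eq.~(\ref{bounds}), any $r$ in the range of Theorem~\ref{t3} at which the barrier is at least its value at $r_L$ satisfies $\beta_L(r)\ge\beta_L(r_L)-d/\lambda_1$. Within that range, the three-body interaction that maximizes the barrier therefore obeys, as $\lambda_1\to\infty$,
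\begin{equation}\label{crit}
\lambda_2^*=-(\sqrt5-1)\lambda_1+O(\sqrt{\lambda_1})\quad(L=2),\qquad
\lambda_2^*=-r_L\lambda_1+O(1)\quad(L\ge3),
\end{equation}
uniformly in $M$. For example, $r_3=2$. For large $L$, the equation for $s=r_L/L$ tends to $(1-s)^2(4s-1)=(2s-1)^3$, so $r_L/L\to3/4$.

Equation~(\ref{crit}) replaces, at large $\lambda_1$, the quadratic fit of Ref.~\cite{Bai}. The DK and MUB series of that work were expanded about $\lambda_1/\lambda_2=0$ and begin with $-\lambda_1/6-\lambda_2/27=\lambda_1V_3$. In the window $1<r<2$ this agrees with the leading term $\lambda_1(V_2+\beta_2)$ only at $r=3/2$.

\section{Extended lattices}

We now supply the parts of the proofs of Theorems~\ref{t1} and \ref{t2} that are specific to the infinite chain.

\subsection{Continuation to infinite frequency}\label{infinite}

On $\mathbb Z$, a family of solutions could become infinitely long at a finite frequency. We control this with a holomorphic function that measures the length of a solution. For $\omega\in\Omega$, define $\mu$ holomorphically by
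\[
\mu+\mu^{-1}=2\omega,\qquad 0<|\mu|<1 .
\]

\begin{lemma}\label{tails}
For each $(u,\omega)\in Z$ the limits $c_\pm=\lim_{n\to+\infty}\mu^{-n}u_{\pm n}$ exist and are nonzero. Their product $c=c_+c_-$ is translation invariant, continuous on $Z$, and holomorphic along holomorphic discs in $Z$. For $0<\mu_0\le|\mu|\le\mu_1<1$, the function $|c|$ is bounded below by a positive constant, and every closed translation-invariant subset of $Z$ on which $c$ is bounded is compact modulo translations.
\end{lemma}

\emph{Proof.} All constants below depend only on $\mu_0,\mu_1,\lambda_1,\lambda_2$. Put $\xi_n=u_n-\mu u_{n-1}$. Equation~(\ref{stat}) reads $\xi_n=\mu\xi_{n+1}+2\mu f(u_n)$. Iterating and using Eq.~(\ref{sup}), we find
\begin{equation}\label{xi}
|\xi_n|=\Big|2\sum_{j\ge0}\mu^{j+1}f(u_{n+j})\Big|\le C_1s_n^3,\qquad s_n=\sup_{m\ge n}|u_m| .
\end{equation}
Choose $\eta>0$ with $C_1\eta^2\le(1-\mu_1)/2$, and put $\vartheta=(1+\mu_1)/2<1$.

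If $s_n\le\eta$, Eq.~(\ref{xi}) gives $|u_m|\le\vartheta s_{n-1}$ for all $m\ge n$, that is, $s_n\le\vartheta s_{n-1}$. Likewise $s_{n+1}\le\vartheta s_n$, so $s_n=|u_n|$. Consequently
\begin{equation}\label{ratio}
\mu u_{n-1}=(1+\epsilon_n)u_n,\qquad|\epsilon_n|\le C_1s_n^2\le\tfrac12 .
\end{equation}
If $|u_n|\le\eta$ at every site, then $s_n\le\vartheta^j\eta$ for all $n$ and $j$, and $u=0$. So there are a first site $n_-$ and a last site $n_+$ with $|u_n|>\eta$.

For $n>n_+$ we have $|u_n|\le\eta\vartheta^{n-n_+-1}$, and Eq.~(\ref{ratio}) yields
\[
\mu^{-n}u_n=\mu^{-n_+}u_{n_+}\prod_{m=n_++1}^n(1+\epsilon_m)^{-1}.
\]
The product converges geometrically and is bounded above and away from zero. Also $\eta<|u_{n_+}|\le C_0$. The left tail is treated by reflection. We conclude that
\begin{equation}\label{length}
C^{-1}|\mu|^{-(n_+-n_-)}\le|c|\le C|\mu|^{-(n_+-n_-)} .
\end{equation}

In particular $|c|\ge C^{-1}$. A bound on $c$ bounds $n_+-n_-$. After translation to $n_-=0$ the solutions then obey a common exponential bound, which gives compactness in $\ell^2$.

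Near a given point of $Z$ the sites $n_\pm$ stay bounded, so the limits $c_\pm$ are locally uniform. This proves continuity and holomorphy. A shift by one site multiplies $c_+$ by $\mu$ and $c_-$ by $\mu^{-1}$, so it leaves $c$ unchanged. $\square$

\emph{Step 2 of Theorem~\ref{t1} on $\mathbb Z$.} Suppose that $\omega$ is bounded on $Y$, so that $|\mu|\ge\mu_0>0$ there. Fix $y_0\in Y$ and a number $\mu_1$ with $|\mu(y_0)|<\mu_1<1$. Let $Y_1=Y\cap\{|\mu|\le\mu_1\}$. On $Y_1$ we have $|c|\ge C^{-1}$. Choose an integer $l$ so large that the function
\[
F=\frac1{\mu^lc}
\]
satisfies $|F(y_0)|>C\mu_1^{-l}$.

The subset of $Y_1$ on which $|F|\ge|F(y_0)|$ then contains no point with $|\mu|=\mu_1$. On this subset $c$ is bounded, so by Lemma~\ref{tails} it is compact modulo translations. Hence $|F|$ attains its maximum over $Y_1$, and does so only at points with $|\mu|<\mu_1$.

Among the maximizers of $|F|$, maximize $|\omega|$. Among the remaining points, which still form a translation-invariant set, maximize $|u_0|$. This maximum equals the largest value of $\sup_n|u_n|$, so it is attained and is positive. The points attaining it form a compact set, because only finitely many translations of a compact subset of $\ell^2$ can have $|u_0|$ that large. Finally, maximize $|u_1|$ on this set.

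Take the disc of Step 1 through a final maximizer, and shrink it so that it lies in $Y_1$. The maximum modulus principle shows in turn that $F$, $\omega$, $u_0$ and $u_1$ are constant on it. Equation~(\ref{stat}) is a second-order recurrence, so every $u_n$ is constant. This contradicts Step 1 and completes the proof of Theorem~\ref{t1}. $\square$

\subsection{Pinning in the infinite chain}\label{compact}

We prove (C1) and (C2) by concentration-compactness \cite{Cazenave,Weinstein}. If a bounded sequence $B^j$ in $\ell^2$ converges to $B$ at every site, then weak convergence and the Brezis-Lieb lemma \cite{Brezis} give
\begin{equation}\label{split}
N(B^j)=N(B)+N(B^j-B)+o(1),\qquad E(B^j)=E(B)+E(B^j-B)+o(1).
\end{equation}

\emph{Proof of (C1).} For real $u$, put
\[
G=E+N=D+\sum_nW(u_n^2),\qquad D=\frac12\sum_n(u_{n+1}-u_n)^2 .
\]
Let $G_0$ be the infimum of $G$ on $\mathcal A$. A smooth profile of large width $P$ has $D=O(P^{-2})$ and interaction energy below $-\mathrm{const}/P$. So $G_0<0$.

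We use a lattice form of the rearrangement of Ref.~\cite{Shibata}. If $u\ge0$ and $0<x\le\max u$, there is a site with $u_n\ge x\ge u_{n+1}$. Inserting a new site of amplitude $x$ between $n$ and $n+1$ does not increase $D$.

Let $A^j$ be a minimizing sequence, translated so that its maximum is at $n=0$. Since $G_0<0$, these maxima stay away from zero. Pass to a sitewise limit $u\ne0$, and put $v^j=|A^j-u|$ and $\nu=1-N(u)$. Then $N(v^j)\to\nu$ and $\max v^j\le\max u+o(1)$. Equation~(\ref{split}) gives
\begin{equation}\label{lower}
G_0\ge G(u)+D(v^j)+\sum_nW\big((v_n^j)^2\big)+o(1).
\end{equation}

Truncate and rescale $v^j$, changing it by $o(1)$ in $\ell^2$, so that it has finitely many nonzero entries and none exceeds $\max u$. Insert all of them into $u$ and normalize. This gives
\[
G_0\le G(u)+\sum_nW\big((v_n^j)^2\big)+o(1).
\]
Hence $D(v^j)\to0$. Since $\max_n(v_n^j)^2\le2\|v^j\|\sqrt{2D(v^j)}$, the sum in Eq.~(\ref{lower}) also tends to zero, and $G_0\ge G(u)$.

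If $\nu>0$, insert into $u$ a large number $P$ of sites of amplitude $\sqrt{\nu/P}$. Then $G_0\le G(u)+PW(\nu/P)<G(u)$, a contradiction. So $\nu=0$ and $A^j\to u$ in $\ell^2$. $\square$

\emph{Proof of (C2).} Pass to a sitewise limit $B$, with $\|B^j-B\|^2\to\nu$. Then
\[
N(B)=1-\nu,\qquad \|B-A\|^2=\epsilon^2-\nu .
\]
The state $\tilde B=B/\sqrt{1-\nu}$ lies in $\mathcal A$ within $2\epsilon$ of $A$, so $E(\tilde B)\ge E(A)$. By Eq.~(\ref{stat}), the derivative of $E(\sqrt s\,A)$ at $s=1$ is $-\omega$. Therefore $E(B)=E(\tilde B)+[\omega+O(\epsilon)]\nu$.

We also have $E(v)\ge-\|v\|^2-C\|v\|^4$ for small $v$. Equation~(\ref{split}) now gives
\[
E(A)\ge E(A)+[\omega-1-O(\epsilon)]\,\nu .
\]
Since $\omega>1$, it follows that $\nu=0$ for small $\epsilon$. This proves (C2) and completes Theorem~\ref{t2}. $\square$

The barrier for translating a ground state by one site is in fact bounded away from zero on every compact set of parameters with $\lambda_1>0$. Suppose it tended to zero along a convergent sequence of parameters. The energy depends continuously on the parameters, uniformly on $\mathcal A$. By (C1), the corresponding ground states would converge, after translations and along a subsequence, to a ground state $A$ of the limiting model. For small $\epsilon$, the paths joining them to their translates would cross the sphere $\|B-A\|=\epsilon$ at energies tending to $E(A)$. This contradicts Eq.~(\ref{well}).

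\section{Discussion and summary}

Earlier work gave thresholds for three and four sites in the form of truncated series \cite{Hennig,Bai}, and numerical evidence for a residual barrier at particular stability exchanges \cite{Mejia}. Theorem~\ref{t2} shows that no choice of the two interactions removes the barrier of the ground state. The reason is that a barrier-free family would survive to infinite complex frequency. There it would consist of $k$ sites of real amplitude and $k$ sites of imaginary amplitude, in the scaled variable $v$. This forces $\lambda_2=-k\lambda_1$ and an energy no lower than that of a flat $k$-site state, whereas the ground state always lies strictly below that energy.

The results have several limits. We have not decided whether a metastable mode satisfying Eq.~(\ref{exc}) can belong to a continuous family. Infinite lattices of dimension two or more are not covered, because Lemma~\ref{tails} is one-dimensional. Theorem~\ref{t2} gives no explicit lower bound, and near the continuum limit the barrier of the cubic model is exponentially small \cite{Jenkinson}. The explicit bounds of Theorem~\ref{t3} require strong interactions, with $\lambda_1$ above about $45$ for the two-site mode on a chain. Finally, energy above the threshold is necessary for migration, but we do not claim that it is sufficient.

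In summary, the cubic-quintic DNLS has no transparent point for its ground state, on any finite lattice or on the infinite chain. Its ground states are finite in number up to symmetries and are individually stable. All non-exceptional metastable modes are pinned as well. For strong interactions, modes of every width $L\ge2$ exist for $L/2<-\lambda_2/\lambda_1<L$ on all finite lattices with more than $L$ sites. Their barriers and that of the DB are given by Eqs.~(\ref{b12})--(\ref{bounds}), and their critical three-body interactions by Eq.~(\ref{crit}).

\end{document}
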